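\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\wo}{\widehat\omega}
\newcommand{\ii}{\mathbf i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cov}{Cov}

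\title[Optimal global asymptotics of Jack--Thoma measures]{Optimal global asymptotics of Jack--Thoma random Young diagrams at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenca, Dołęga and Moll proved a law of large numbers for Jack--Thoma measures in three temperature regimes, with fixed specialization parameters and without a rate. We prove a non-asymptotic version for every Jack parameter and every point of the Thoma simplex, and we determine the exact order of its worst-case error. For $\alpha\ge1$ and expected size $n$, the expected uniform distance between the rescaled profile and an explicit staircase is at most a universal constant times
\[
\min\left\{\frac{\sqrt\alpha+\log n}{\sqrt n},\ \frac1{\sqrt\alpha}\right\}.
\]
No deterministic centering achieves a smaller order for all Thoma parameters. The staircase is given by the zeroes of an entire function, which extends the known description by Bessel zeroes to all Jack--Thoma measures. We also prove a central limit theorem without moment assumptions and with a closed covariance formula, and we show that individual columns have Gaussian fluctuations at high temperature.
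\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Jack--Thoma measures as discrete $\beta$-ensembles}

Fix $\alpha>0$ and write $\theta:=1/\alpha$. Let $\Y_d$ be the set of Young diagrams with $d$ boxes, let $J_\la$ be the Jack symmetric function in its integral normalization, and let $j_\la$ be its squared norm \cite[Ch.~VI.10]{Mac}. A \emph{Thoma point} is a pair $\rho=(a,b)$ of nonincreasing nonnegative sequences with $\sum_i(a_i+b_i)\le1$. It specializes the power sums by
\[
p_1(\rho)=1,\qquad p_k(\rho)=\sum_i a_i^k+(-\theta)^{k-1}\sum_i b_i^k\quad(k\ge2).
\]
For $d\in\Z_{\ge0}$ and real $n>0$, consider the probability measures
\[
\PP_{d,\rho}(\la):=\frac{\alpha^d\,d!\,J_\la(\rho)}{j_\la}\quad(\la\in\Y_d),\qquad
M_{n,\rho}:=\sum_{d\ge0}e^{-n}\frac{n^d}{d!}\,\PP_{d,\rho}.
\]
The $M_{n,\rho}$ are the \emph{Jack--Thoma measures} of Cuenca, Dołęga and Moll \cite{CDM}. By the classification in \cite{KOO}, each of their measures $M^{(\alpha)}_{u;\mathbf v}$ with $v_1>0$ has this form, with
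\begin{equation}\label{eq:dictionary}
n=u^2v_1/\alpha,\qquad p_k(\rho)=uv_k/(uv_1)^k.
\end{equation}
The point $\rho=(0,0)$ gives the Jack--Plancherel measure, a discrete counterpart of the Gaussian $\beta$-ensemble with $\beta=2/\alpha$.

Transposition of diagrams exchanges $(\alpha,a,b)$ with $(1/\alpha,b,a)$, by the duality of Jack functions. \textbf{We therefore assume $\alpha\ge1$ throughout.} The statements for $\alpha<1$, including the low temperature regime, are obtained by replacing $\alpha$ with $1/\alpha$ and columns with rows.

The first main theorem of \cite{CDM} is a law of large numbers (LLN). If $\mathbf v$ is fixed, $\alpha/u^2\to0$ and $(\alpha-1)/u\to g\in\R$, then the rescaled profile converges uniformly, in probability, to a shape determined by its moments. The second is a central limit theorem (CLT) for polynomial test functions, under a second-order assumption on $\alpha$ and $u$. Both belong to a line of work based on moments \cite{Bia01,IO,DF,DS,Hua,Mol,CD1}.

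Finer results are known for special parameters. For the Plancherel measure at $\alpha=1$, Bogachev and Su \cite{BS} found the pointwise fluctuations of the profile in the bulk. At fixed temperature, Guionnet and Huang \cite{GH} proved rigidity for a class of discrete $\beta$-ensembles, up to an arbitrarily small power of the size. Dimitrov, Gao, Gu and Niedernhofer \cite{DGGN} related Jack measures with homogeneous specializations to such ensembles, and Xu \cite{Xu} studied edge limits of Jack processes. For a general fixed Thoma point, Gorin \cite{Gor} proved exponential concentration of rows and columns at the linear scale, in the Macdonald setting. We know of no earlier estimate for the profile that is uniform in the Thoma point and the temperature. This paper gives the optimal one.

\subsection{Main result on the law of large numbers}

A \emph{staircase} is a summable sequence $c=(c_1\ge c_2\ge\cdots\ge0)$, drawn as adjacent columns of width $1$ and heights $c_i$. Its area is $|c|:=\sum_ic_i$, and its profile in the Russian convention is
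\[
\omega_c(x):=-x+2\operatorname{Leb}\big(E(c)\cap(-\infty,x]\big),\qquad
E(c):=\bigcup_{i\ge1}[\,i-1-c_i,\ i-c_i\,].
\]
We identify a diagram $\la$ with the staircase $\theta\la'$, where $\la'$ lists the column lengths. Put
\[
\ell:=\sqrt{\theta n},\qquad \wo_c(x):=\ell^{-1}\omega_c(\ell x),\qquad \wo_\la:=\wo_{\theta\la'}.
\]
Thus $\wo_\la$ is the profile of $\la$ drawn with boxes of size $\sqrt{\alpha/n}\times1/\sqrt{\alpha n}$, exactly as in \cite{CDM}. Define numbers $e_k^\star$ and an entire function $\Phi$ by
\begin{equation}\label{eq:Phi}
\sum_{k\ge0}e^\star_kt^k:=\exp\bigg(\theta\sum_{k\ge1}\frac{p_k(\rho)(nt)^k}{k}\bigg),\qquad
\Phi(z):=\sum_{k\ge0}\frac{(-1)^ke_k^\star}{\Gamma(k+1-z)}.
\end{equation}

\begin{theorem}[The deterministic staircase]\label{thm:star}
The zeroes of $\Phi$ form a real sequence $z_1<z_2<\cdots$, and $c_i^\star:=i-z_i$ defines a staircase $c^\star=c^\star(\alpha,n,\rho)$ of area $\theta n$. If $\la$ is $M_{n,\rho}$-distributed, then
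\begin{equation}\label{eq:l2}
\sum_{i\ge1}\E\,(\la_i'-\alpha c_i^\star)^2\le n.
\end{equation}
Equality holds when $b_1=1$.
\end{theorem}

For $\alpha=1$, mean square bounds for rows centered at $a_in$ were obtained by O'Donnell and Wright \cite{OW}. Our main theorem is the following. We write $\wo^\star:=\wo_{c^\star}$ and
\[
\varepsilon(n,\alpha):=\min\left\{\frac{\sqrt\alpha+\log n}{\sqrt n},\ \frac1{\sqrt\alpha}\right\}.
\]

\begin{theorem}[Optimal Law of Large Numbers]\label{thm:main}
There are absolute constants $C,\delta>0$, and constants $C_K$ depending only on $K\ge1$, such that the following holds for all $\alpha\ge1$ and $n\ge2$.

\textup{(a)} For every Thoma point $\rho$, an $M_{n,\rho}$-distributed diagram $\la$ satisfies
\[
\E\|\wo_\la-\wo^\star\|_\infty\le C\varepsilon(n,\alpha),\qquad
\PP\left(\|\wo_\la-\wo^\star\|_\infty>C_K\frac{\sqrt\alpha+\log n}{\sqrt n}\right)\le n^{-K}.
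\]
For integer $n$, the same bounds hold for the fixed-size measure $\PP_{n,\rho}$.

\textup{(b)} There is a Thoma point $\rho$ such that, under $M_{n,\rho}$, every continuous function $f$ satisfies
\[
\E\|\wo_\la-f\|_\infty\ge\delta\,\varepsilon(n,\alpha).
\]
\end{theorem}

The worst-case error therefore has order $\log n/\sqrt n$ at fixed temperature and order $1/\sqrt n$ at high temperature, $\alpha\asymp n$. It is largest at $\alpha\asymp\sqrt n$, where its order is $n^{-1/4}$. The logarithm is the discrete counterpart of the one in the optimal rigidity of continuous ensembles \cite{CFLW,BMP}.

In particular, let $n\to\infty$ with $\alpha$ and $\rho$ varying arbitrarily. Then a limit shape exists if and only if the deterministic functions $\wo^\star$ converge uniformly, and this always happens along a subsequence. Under the hypotheses of \cite{CDM}, the limit of $\wo^\star$ is necessarily the shape found there.

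\subsection{Main result on fluctuations}

Centering at $\wo^\star$ removes the need for moment assumptions and for second-order assumptions on the parameters.

\begin{theorem}[Central Limit Theorem]\label{thm:CLT}
Let $n\to\infty$, let $\alpha$ and $\rho$ depend on $n$, and let $\la$ be $M_{n,\rho}$-distributed.

\textup{(i)} Suppose that $\alpha/n\to0$, $\theta\to\theta_\infty$, and $\wo^\star\to\omega_\infty$ uniformly. Let
\[
H_\infty(z):=z\exp\left(-\int_\R\frac{\omega_\infty(x)-|x|}{2(z-x)^2}\,dx\right)
\]
be the reciprocal Cauchy transform of the transition measure of $\omega_\infty$. Then
\[
S_n(z):=\sqrt n\int_\R\frac{\wo_\la(x)-\wo^\star(x)}{2(z-x)}\,dx,\qquad z\in\C\setminus\R,
\]
converges in finite-dimensional distributions to a Gaussian field $S$ with mean and bilinear covariance
\[
\E S(z)=-\frac{\sqrt{\theta_\infty}}2\Log H_\infty'(z),\qquad
\Cov\big(S(z),S(z')\big)=\Log\frac{H_\infty(z)-H_\infty(z')}{z-z'}.
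\]

\textup{(ii)} Suppose that $\alpha/n$ has a limit in $(0,\infty)$, and that $c^\star(\alpha,\tau n,\rho)$ converges coordinatewise for each $\tau\ge1$. Then $\big((\la_i'-\alpha c_i^\star)/\sqrt n\,\big)_{i\ge1}$ converges in finite-dimensional distributions to a centered Gaussian sequence. Its covariance is determined by \eqref{eq:colcov}.
\end{theorem}

Every sequence of parameters with $n\to\infty$ and $\alpha=O(n)$ has a subsequence to which (i) or (ii) applies; see Remark~\ref{rem:subseq}.

\subsection{Further applications}

In \cite{CDM}, the limits of all columns at high temperature were computed only for the Jack--Plancherel measure. We obtain them in general.

\begin{corollary}\label{cor:high}
Fix $\mathbf v$ with $v_1>0$. Let $\la$ be $M^{(\alpha)}_{u;\mathbf v}$-distributed, with $\alpha/u^2\to0$ and $(\alpha-1)/u\to g>0$. Define $\Phi_{g;\mathbf v}$ as in \eqref{eq:Phi}, but with coefficients generated by $\exp\big(\sum_kv_kg^{-k-1}t^k/k\big)$. Then $\Phi_{g;\mathbf v}$ has real zeroes $z_1<z_2<\cdots$, and $\la_i'/\alpha\to i-z_i$ in $L^2$ for every $i$. Moreover, Theorem~\ref{thm:CLT}\textup{(ii)} applies.
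\end{corollary}

For $\mathbf v=(1,0,0,\dots)$, the function $\Phi_{g;\mathbf v}(z)$ equals $g^{-z}$ times the Bessel function $J_{-z}(2/g)$, and we recover the result of \cite{CDM}. Similar factorial series were used by Cuenca and Dołęga \cite{CD2} to describe the crystallization of $N$-particle systems.

Our estimates also hold for the restriction of an arbitrary diagram (Proposition~\ref{prop:l2} and Theorem~\ref{thm:rigid}). At $\alpha=1$, this is the restriction of an arbitrary irreducible representation of a symmetric group. We make no claim about general characters with the approximate factorization property, and we do not determine the best constants in Theorem~\ref{thm:main}.

\subsection{Connections to finite free probability}

We realize $M_{n,\rho}$ by removing boxes from a very large diagram. Under this dynamics, the expected characteristic polynomial of the columns solves a linear equation that does not involve $\alpha$. The analogous fact for $\beta$-corners processes is due to Gorin and Marcus \cite{GM}, and operators preserving polynomials with separated real roots are studied in \cite{BKS}.

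The conditional expectation of the final polynomial is a martingale with real roots. We control its quadratic variation through an exact identity, \eqref{eq:subord}, which plays the role of subordination in free probability \cite{Bia98}. This replaces the characteristics used for Dyson Brownian motion by Huang and Landon \cite{HL}, and it requires no regularity of the shape.

\subsection{Organization of the paper}

Section~\ref{sec:flow} contains the deterministic estimates, and Section~\ref{sec:restr} applies them to restrictions. In Section~\ref{sec:LLN} we prove Theorem~\ref{thm:star}, Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:high}. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:CLT} proves Theorem~\ref{thm:CLT}. The letters $C$ and $\delta$ denote positive constants that may change from line to line. They are absolute except where stated, and $\Log$ is the principal logarithm.

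\section{Staircases and a deterministic flow}\label{sec:flow}

\subsection{Observables of staircases}

For a staircase $c$, put $x_i:=i-c_i$, so that $x_{i+1}-x_i\ge1$. We have the elementary relations
\begin{equation}\label{eq:elem}
\|\omega_c-\omega_{\tilde c}\|_\infty\le2\|c-\tilde c\|_\infty,\qquad
\|\omega_c-\omega_{\tilde c}\|_{L^1}=2\|c-\tilde c\|_1,\qquad
\omega_c(x)^2-x^2\le4|c|.
\end{equation}
The last one compares the staircase with an inscribed rectangle. Define
\[
F_c(z):=\prod_{i\ge1}\frac{z-x_i}{z-i},\qquad H_c(z):=z\,\frac{F_c(z+1)}{F_c(z)}.
\]
The entire function $F_c(z)/\Gamma(1-z)$ vanishes exactly at the $x_i$, so $F_c$ determines $c$. For $z=x+\ii\eta$ with $\eta>0$,
\begin{equation}\label{eq:MK}
\Log H_c(z)=\Log z-\int_\R\frac{\omega_c(t)-|t|}{2(z-t)^2}\,dt,\qquad
\arg H_c(z)=\int_{\R\setminus E(c)}\frac{\eta\,dt}{(t-x)^2+\eta^2}.
\end{equation}
For finitely many columns, this follows by integrating $1/(z-t)$ over the intervals forming $E(c)$. The general case follows by truncation. Consequently,
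\begin{equation}\label{eq:HLip}
|\Log H_c(z)-\Log H_{\tilde c}(z)|\le\frac{\pi}{2\eta}\|\omega_c-\omega_{\tilde c}\|_\infty,\qquad
|(\Log H_c)'(z)|\le\frac\pi\eta.
\end{equation}

\begin{lemma}\label{lem:compact}
Staircases of area at most $A$ form a compact set for coordinatewise convergence. On this set, coordinatewise convergence implies convergence in $\|\cdot\|_\infty$ and pointwise convergence of $F_c$ on $\C\setminus\R$.
\end{lemma}

\begin{proof}
Use $c_i\le A/i$ and $\sum_{i>I}c_i/|z-i|\le A/(I-|z|)$ for $I>|z|$.
\end{proof}

\subsection{The flow}

Let $\cS_m$ be the cone of staircases with $c_{m+1}=0$. For $c\in\cS_m$, put $P_c(z):=\prod_{i\le m}(z-x_i)$. Then
\[
H_c(z)=(z-m)\frac{P_c(z+1)}{P_c(z)}=(z+c_1)\prod_{l\ge1}\Big(1-\frac{c_l-c_{l+1}}{z-x_l}\Big).
\]
Since $H_c(z)=z-|c|/z+O(z^{-2})$, we can write $H_c(z)=z-K_c(z)$ with $K_c(z)=\sum_i\ka_i/(z-x_i)$ and $\sum_i\ka_i=|c|$. The residues $\ka_i=\ka_i(c)$ are
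\begin{equation}\label{eq:kappa}
\begin{aligned}
\ka_i&=(m-x_i)\prod_{l\le m,\ l\ne i}\Big(1+\frac1{x_i-x_l}\Big)\\
&=(c_i-c_{i+1})(x_i+c_1)\prod_{l\ne i}\Big(1-\frac{c_l-c_{l+1}}{x_i-x_l}\Big).
\end{aligned}
\end{equation}
The first expression shows that $\ka_i\ge0$.

On polynomials of degree at most $m$, define the linear operator
\[
\cL P(z):=(z-m)P(z+1)-zP(z),\qquad\text{so that}\qquad \cL P_c=-K_cP_c.
\]
The polynomials $B_k(z):=\prod_{i=k+1}^m(z-i)$, $0\le k\le m$, satisfy $\cL B_k=-kB_k$. Write $P_c=\sum_ke_k(c)B_k$, or equivalently
\begin{equation}\label{eq:factorial}
F_c(z)=\sum_{k\ge0}\frac{e_k(c)}{(z-1)\cdots(z-k)}.
\end{equation}
The $e_k$ do not depend on $m$, and $e_k=0$ on $\cS_{k-1}$. They are the shifted elementary symmetric functions of Okounkov and Olshanski \cite{OO}.

\begin{lemma}\label{lem:flow}
The equation $\dot c=-\ka(c)$ defines a smooth flow $\varphi_s\colon\cS_m\to\cS_m$, $s\ge0$, and $P_{\varphi_s(c)}=e^{s\cL}P_c$. In particular, $e_k(\varphi_s(c))=e^{-ks}e_k(c)$. The derivatives $\pi_{ij}:=\partial\varphi_s(c)_i/\partial c_j$ satisfy
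\[
\pi_{ij}\ge0,\qquad\sum_i\pi_{ij}=e^{-s},\qquad\sum_j\pi_{ij}\le1.
\]
Hence $\varphi_s$ is $1$-Lipschitz for $\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
The field $\ka$ is smooth near $\cS_m$. On bounded subsets of $\cS_m$, we have $0\le\ka_i\le C(c_i-c_{i+1})$, with $C$ depending on the subset. The area decays as $e^{-s}$, and no positive difference $c_i-c_{i+1}$ can reach zero in finite time. So the interior of $\cS_m$ is invariant, and by continuity so is $\cS_m$. Along a solution, $\partial_sP_c=-K_cP_c=\cL P_c$.

In the interior, for $j\ne i$,
\[
\frac{\partial\ka_i}{\partial x_j}=\frac{\ka_i}{(x_i-x_j)(x_i-x_j+1)}\ge0,\qquad
\sum_j\frac{\partial\ka_i}{\partial x_j}=-\frac{\ka_i}{m-x_i}\le0.
\]
Since $\dot x=\ka$, the linearized equation shows that $\pi$ is substochastic. Its column sums are obtained by differentiating $|\varphi_s(c)|=e^{-s}|c|$.
\end{proof}

\subsection{A discrete subordination identity}

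Fix $c\in\cS_m$ and $s\ge0$. In this subsection, $Q,H,K$ and $X_1<\dots<X_m$ denote the polynomial, the two rational functions and the roots attached to $\varphi_s(c)$. The symbols $x_j$ and $\ka_j$ refer to $c$.

Let $\psi_j:=e^{s\cL}[P_c/(z-x_j)]$. Since $P_c$ is affine in $x_j$, lowering the $j$-th column by $u$ replaces $Q$ with $Q-u\psi_j$. Differentiating in $u$ gives
\[
r_j(z):=\frac{\psi_j(z)}{Q(z)}=\sum_i\frac{\pi_{ij}}{z-X_i}.
\]
Define
\[
\Gamma_s(z,z';c):=\sum_j\ka_jr_j(z)r_j(z'),\qquad V_s(z;c):=\sum_j\ka_j|r_j(z)|^2.
\]
We omit the argument $c$ when it is clear.

\begin{proposition}\label{prop:key}
We have $\sum_j\ka_jr_j=K$ and
\begin{equation}\label{eq:subord}
1=(z-x_j)\,r_j(z)+(e^s-1)\,H(z)\,r_j(z+1).
\end{equation}
Moreover, the following estimates hold.

\textup{(a)} If $\eta=|\im z|>0$, then $|r_j(z)|\le e^{-s}/\eta$ and $V_s(z)\le e^{-s}|\varphi_s(c)|/\eta^2$.

\textup{(b)} If $\eta=\im z>0$ and $\eta\sin\arg H(z)\ge4$, then $V_s(z)\le2/(e^s-1)$.

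\textup{(c)} Let $\zeta(z):=z+(e^s-1)H(z)$. If $|\im z|,|\im z'|\ge\eta\ge1$, then
\begin{multline*}
\big|(\zeta(z)-\zeta(z'))\Gamma_s(z,z')-K(z')+K(z)\big|\\
\le\frac2\eta\big(|H(z)|+|H(z')|\big)(e^s-1)\sqrt{V_s(z)V_s(z')}.
\end{multline*}
\end{proposition}

\begin{proof}
First, $\sum_j\ka_j\psi_j=e^{s\cL}(K_cP_c)=-\cL Q=KQ$. Next, for $k\ge1$ we have $zB_k=B_{k-1}+kB_k$ and $(z-m)B_k(z+1)=B_{k-1}(z)$. It follows that, whenever $\deg\psi\le m-1$,
\[
e^{s\cL}(z\psi)=z\,e^{s\cL}\psi+(e^s-1)(z-m)\,(e^{s\cL}\psi)(z+1).
\]
Apply this to $\psi=P_c/(z-x_j)$ and divide by $Q(z)$ to get \eqref{eq:subord}.

Part (a) follows from Lemma~\ref{lem:flow} and $\sum_j\ka_j=e^s|\varphi_s(c)|$. Since the $\pi_{ij}$ are nonnegative, we also have, with $\eta=|\im z|$,
\begin{equation}\label{eq:shift}
|r_j(z+1)-r_j(z)|\le\Big(1+\frac1\eta\Big)\sum_i\frac{\pi_{ij}}{|z-X_i|^2}
=\Big(1+\frac1\eta\Big)\frac{|\im r_j(z)|}{\eta}.
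\end{equation}
For $\eta\ge1$, this is at most $2|r_j(z)|/\eta$.

For (b), divide \eqref{eq:subord} by $r_j(z)$. The hypothesis forces $\eta\ge4$, so
\[
\im\frac1{r_j(z)}\ge\eta+(e^s-1)\Big(\im H(z)-\frac{2|H(z)|}\eta\Big)\ge\frac{e^s-1}2\im H(z).
\]
Now $|r_j|^2=-\im r_j/\im(1/r_j)$, while $-\sum_j\ka_j\im r_j=-\im K=\im H-\eta$. This proves (b).

For (c), rewrite \eqref{eq:subord} as $1=(\zeta(z)-x_j)r_j(z)+\epsilon_j(z)$. By \eqref{eq:shift}, the error satisfies $|\epsilon_j|\le2\eta^{-1}(e^s-1)|H||r_j|$. Hence
\[
r_j(z')-r_j(z)=(\zeta(z)-\zeta(z'))r_j(z)r_j(z')+\epsilon_j(z)r_j(z')-\epsilon_j(z')r_j(z).
\]
Multiply by $\ka_j$, sum over $j$, and apply the Cauchy--Schwarz inequality.
\end{proof}

It is useful to note that, with $q:=(H(z)-H(z'))/(z-z')$,
\begin{equation}\label{eq:q}
\zeta(z)-\zeta(z')=(z-z')\big(1+(e^s-1)q\big),\qquad K(z')-K(z)=(z-z')(q-1).
\end{equation}

\section{Random restrictions of a Young diagram}\label{sec:restr}

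\subsection{Definitions and preliminaries}

A \emph{restriction step} removes the top box of the $j$-th column of $\la$ with probability $\ka_j(\theta\la')/(\theta|\la|)$. We use two known facts.
\begin{itemize}
\item[(R1)] This is the cotransition kernel of the Young graph with Jack edge multiplicities \cite{Ker}. It maps $\PP_{d,\rho}$ to $\PP_{d-1,\rho}$ for every $\rho$ \cite{KOO}.
\item[(R2)] For every $\rho$ there are diagrams $\Lambda^{(N)}\in\Y_N$ such that, for each $d$, the restriction of $\Lambda^{(N)}$ to $\Y_d$ converges in law to $\PP_{d,\rho}$ as $N\to\infty$ \cite{KOO}.
\end{itemize}

Fix any $\Lambda\in\Y_N$ and $0<n\le N$. Put $m:=\Lambda_1$ and $T:=\log(N/n)$. Let $\la(t)$, $0\le t\le T$, be the Markov chain started at $\Lambda$ that performs restriction steps at rate $|\la(t)|$. Thus column $j$ loses a box at rate $\ka_j/\theta$. Throughout, $s:=T-t$ is the remaining time. The size $|\la(t)|$ is binomial with mean $ne^s$, and the size process is independent of the sequence of diagrams visited.

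A jump in column $j$ changes $P=P_{\theta\la'}$ by $-\theta P/(z-x_j)$. So the generator of the chain sends $P$ to $-K_{\theta\la'}P=\cL P$. Define
\[
Y_t:=\varphi_s(\theta\la(t)').
\]
Then $P_{Y_t}$ is a martingale, $Y_0$ is deterministic, and $Y_T=\theta\la(T)'$. The area $|Y_t|=\theta e^{-s}|\la(t)|$ is a martingale with mean $\theta n$.

Below, $\ka_j,r_j,\Gamma_s$ and $V_s$ are evaluated at $c=\theta\la(t)'$. Thus the functions $H$ and $K$ in Proposition~\ref{prop:key} are those of $Y_t$. Let $X_i(t)$ be the roots of $P_{Y_t}$, and put
\[
D_t(z):=\sum_i\big[\Log(z-X_i(t))-\Log(z-X_i(0))\big].
\]
Between jumps, $\dot X_i=-\sum_j\pi_{ij}\ka_j$, and so $\dot D_t=\sum_j\ka_jr_j$.

Suppose that $\eta=|\im z|\ge2\theta$. A jump in column $j$ adds $\Log(1-\theta r_j(z))$ to $D_t(z)$. The branch is correct because one can lower the column continuously, and $|\theta r_j|\le1/2$. Therefore $D_t=\cM_t+R_t$, where $\cM$ is the compensated sum of jumps and
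\begin{equation}\label{eq:R}
R_t=\int_0^t\sum_j\frac{\ka_j}\theta\big[\Log(1-\theta r_j)+\theta r_j\big]
=-\frac\theta2\int_0^t\Gamma_s(z,z)+O\Big(\frac{\theta^2}\eta\int_0^tV_s(z)\Big).
\end{equation}
Here and below, such integrals are over the time of the chain. The jumps of $\cM$ and the predictable quadratic variations of its two components satisfy
\begin{equation}\label{eq:QV}
|\Delta\cM_t|\le\frac{2\theta}\eta,\qquad
\langle\re\cM\rangle_t+\langle\im\cM\rangle_t\le4\theta\int_0^tV_s,\qquad
|R_t|\le\theta\int_0^tV_s.
\end{equation}

\subsection{A mean square bound}

\begin{proposition}\label{prop:l2}
We have $\E\|Y_T-Y_0\|_2^2\le\theta^2n$.
\end{proposition}

\begin{proof}
Fix a time and a column $j$ with $\ka_j>0$. For $0\le u\le\theta$, let $X_i=X_i^{(u)}$ be the roots of $Q-u\psi_j$, and put $\pi_i:=\partial_uX_i$. By Lemma~\ref{lem:flow}, $\pi_i\ge0$ and $\sum_i\pi_i=e^{-s}$.

The function $r=\psi_j/(Q-u\psi_j)=\sum_i\pi_i/(z-X_i)$ satisfies $\partial_ur=r^2$. Comparing residues gives
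\[
\partial_u\pi_i=2\pi_i\sum_{l\ne i}\frac{\pi_l}{X_i-X_l}.
\]
Let $X^0_i$ be the roots of $P_{Y_0}$, and let $f_j(u):=\sum_i(X_i-X_i^0)^2$. Both sequences of roots are increasing, so
\[
f_j''(u)=2\sum_i\pi_i^2+2\sum_{i\ne l}\pi_i\pi_l\Big(1-\frac{X_i^0-X_l^0}{X_i-X_l}\Big)\le2e^{-2s}.
\]
Hence the drift of $\|Y_t-Y_0\|_2^2$ is
\[
\sum_j\frac{\ka_j}\theta\big[f_j(\theta)-f_j(0)-\theta f_j'(0)\big]\le\theta^2e^{-2s}|\la(t)|.
\]
The right side has expectation $\theta^2ne^{-s}$. Integrating over time finishes the proof.
\end{proof}

\subsection{Rigidity of the profile}

\begin{theorem}\label{thm:rigid}
For every $K\ge1$ there is $C_K$ such that, for all $\alpha\ge1$, $\Lambda\in\Y_N$ and $2\le n\le N$,
\[
\PP\Big(\sup_{t\le T}\|\omega_{Y_t}-\omega_{Y_0}\|_\infty>C_K\big(1+\sqrt\theta\log n\big)\Big)\le n^{-K}.
\]
\end{theorem}

\begin{proof}
Put $A:=n^{K+2}$ and $W:=2+2\log(1+A)$, and let $L\ge50+32\theta W$. Fix $x\in\R$.

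\smallskip
\emph{Step 1: Choice of a scale.} Let $w_\eta(y):=\eta^2/((y-x)^2+\eta^2)$ and $E_t:=E(Y_t)$. Define
\[
\mu_t^+(\eta):=\int_{E_t}w_\eta,\qquad\mu_t^-(\eta):=\int_{\R\setminus E_t}w_\eta.
\]
Both quantities increase continuously from $0$ to $\infty$ with $\eta$, and their sum is $\pi\eta$. By \eqref{eq:MK},
\begin{equation}\label{eq:good}
\eta\sin\arg H_{Y_t}(x+\ii\eta)\ge\frac2\pi\min\{\mu_t^+(\eta),\mu_t^-(\eta)\}.
\end{equation}
Choose $\eta$ so that $\min\{\mu_0^+(\eta),\mu_0^-(\eta)\}=L$. Then $\eta\ge2L/\pi$. Put $z_1:=x+\ii\eta$ and $z_2:=x+2\ii\eta$. Let $\sigma$ be the first time at which
\[
|D_t(z_1)|+|D_t(z_2)|>L/8\qquad\text{or}\qquad|Y_t|>A,
\]
with $\sigma=\infty$ if there is no such time.

\smallskip
\emph{Step 2: Deterministic consequences before $\sigma$.} The intervals $[X_i-1,X_i]$ have disjoint interiors. Hence, for a function $f$ of bounded variation,
\begin{equation}\label{eq:sumint}
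\Big|\int f\cdot(\one_{E_t}-\one_{E_0})-\sum_i\big[f(X_i(t))-f(X_i(0))\big]\Big|\le2\operatorname{TV}(f).
\end{equation}
Let $t<\sigma$. First take
\[
f(y)=\log|z_2-y|-\log|z_1-y|=\tfrac12\log(1+3w_\eta(y)).
\]
Then $(\log2)w_\eta\le f\le\frac32w_\eta$ and $\operatorname{TV}(f)=2\log2$. The sum in \eqref{eq:sumint} is $\re[D_t(z_2)-D_t(z_1)]$. Thus $\int_{E_t}f$ differs from $\int_{E_0}f$ by at most $L/8+3$, and the same holds for the complements. As $L\ge50$, we obtain
\begin{equation}\label{eq:mass}
\mu_t^\pm(\eta)\ge L/3\quad\text{for both signs},\qquad
\mu_t^\pm(\eta)\le3L\quad\text{if }\mu_0^\pm(\eta)=L.
\end{equation}
We have $|\one_{E_t}-\one_{E_0}|\le\one_{E_t}+\one_{E_0}$, and likewise with complements. So the second bound gives $\int w_\eta|\one_{E_t}-\one_{E_0}|\le4L$.

Next take $f(y)=\pi^{-1}[2\arg(z_1-y)-\arg(z_2-y)]$, which increases from $0$ to $1$. With $v=\eta/|y-x|$,
\[
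|f(y)-\one_{y>x}|=\pi^{-1}(2\arctan v-\arctan2v)\le\min\{1/2,\,2v^3/\pi\}\le2w_\eta(y).
\]
Since $\omega_{Y_t}(x)-\omega_{Y_0}(x)=-2\int_x^\infty(\one_{E_t}-\one_{E_0})$, inequality \eqref{eq:sumint} yields
\begin{equation}\label{eq:17L}
|\omega_{Y_t}(x)-\omega_{Y_0}(x)|\le2\Big(\frac{L}{4\pi}+2+8L\Big)\le17L\qquad(t<\sigma).
\end{equation}

\smallskip
\emph{Step 3: Stopping is unlikely.} By \eqref{eq:good}, \eqref{eq:mass} and the monotonicity of $\mu_t^\pm$, Proposition~\ref{prop:key}(b) applies at both $z_1$ and $z_2$ before $\sigma$. Together with part (a), it gives
\[
\int_0^{\sigma\wedge T}V_s(z_l)\le\int_0^\infty\min\Big\{A,\frac2{e^s-1}\Big\}\,ds\le W\qquad(l=1,2).
\]
In particular, $|R_{\sigma\wedge T}(z_l)|\le\theta W\le L/32$.

Suppose that $\sigma\le T$ and $\sup_t|Y_t|\le A$. Then one of the four real martingales $\re\cM(z_l)$, $\im\cM(z_l)$ has absolute value at least $L/64$ at time $\sigma$.

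We use Freedman's inequality in continuous time \cite[Lemma~2.1]{vdG}. It says that a martingale started at zero, with jumps bounded by $b$ and predictable variation bounded by $v$, reaches level $y$ with probability at most $\exp(-y^2/(2v+2by))$. By \eqref{eq:QV}, we may take $v=4\theta W$ and $b=\pi\theta/L$ for the stopped martingales. Therefore
\begin{equation}\label{eq:tail}
\PP\Big(\sigma\le T,\ \sup_t|Y_t|\le A\Big)\le8\exp\Big(-\frac{\delta L^2}{\theta W}\Big).
\end{equation}

\smallskip
\emph{Step 4: Conclusion of the argument.} Doob's inequality gives $\sup_t|Y_t|\le A$ outside an event of probability $n^{-K-1}$. When this bound holds, \eqref{eq:elem} shows that all the profiles are within $1$ of $|x|$ for $|x|\ge2A$. They are also $1$-Lipschitz. It therefore suffices to apply \eqref{eq:17L} and \eqref{eq:tail} at the integers $x$ with $|x|\le2A+1$.

Since $W\le CK\log n$, we may take $L$ to be a sufficiently large multiple of $1+\sqrt\theta\log n$, depending only on $K$. A union bound finishes the proof.
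\end{proof}

\section{The law of large numbers for Jack--Thoma measures}\label{sec:LLN}

Fix $\alpha,n,\rho$, and run the chain from the diagram $\Lambda^{(N)}$ given by (R2).

\begin{proposition}\label{prop:limit}
As $N\to\infty$, the law of $\la(T)$ converges to $M_{n,\rho}$ in total variation. Moreover, $Y_0$ converges in $\|\cdot\|_1$ to a staircase $c^\star$ of area $\theta n$, and $F_{c^\star}(z)=\Gamma(1-z)\Phi(z)$.
\end{proposition}

\begin{proof}
The first claim follows from (R2) and the Poisson limit of the binomial law.

The generator multiplies $e_k(\theta\la')$ by $-k$. So one restriction step from $\Y_d$ multiplies its expectation by $1-k/d$. On $\Y_k$, this function vanishes except at the single row $(k)$. Its value there, obtained by evaluating $P_c$ at $z=m=k$, is $(\theta)_k:=\theta(\theta+1)\cdots(\theta+k-1)$. Hence
\[
e_k(Y_0)=\Big(\frac nN\Big)^k\binom Nk(\theta)_k\ \PP\big(\Lambda^{(N)}\text{ restricts to }(k)\big)\in[0,n^k].
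\]
This converges to $n^k(\theta)_k\,\PP_{k,\rho}((k))/k!$. By \cite[Ch.~VI.10]{Mac},
\[
j_{(k)}=\alpha^{2k}k!\,(\theta)_k,\qquad
\sum_k\frac{J_{(k)}t^k}{\alpha^kk!}=\exp\Big(\theta\sum_k\frac{p_kt^k}k\Big).
\]
So the limit is $e_k^\star$. Dominated convergence in \eqref{eq:factorial} gives
\[
F_{Y_0}(z)\longrightarrow\sum_k\frac{e_k^\star}{(z-1)\cdots(z-k)}=\Gamma(1-z)\Phi(z).
\]
By Lemma~\ref{lem:compact}, $Y_0$ converges coordinatewise to a staircase $c^\star$ having this function as $F_{c^\star}$. Letting $z\to-\infty$ in $z(F_{c^\star}(z)-1)$ gives $|c^\star|=e_1^\star=\theta n=|Y_0|$. Scheffé's lemma then gives convergence in $\|\cdot\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
The zeroes of $\Phi=F_{c^\star}/\Gamma(1-z)$ are the numbers $i-c_i^\star$. Inequality \eqref{eq:l2} follows from Propositions~\ref{prop:l2} and~\ref{prop:limit} by Fatou's lemma. If $b_1=1$, then $\la$ is a single column of Poisson length and $c^\star=(\theta n,0,0,\dots)$, so equality holds.
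\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $N\to\infty$ in Theorem~\ref{thm:rigid} and divide by $\ell$. This proves the tail bound.

By \eqref{eq:elem}, the distance $\|\wo_\la-\wo^\star\|_\infty$ is at most $2\sqrt{|\la|/n}+2$, whose second moment is bounded. The tail bound with $K=1$ therefore bounds the expected distance by $C(\sqrt\alpha+\log n)/\sqrt n$. On the other hand, \eqref{eq:elem} and \eqref{eq:l2} bound it by $2\theta\sqrt n/\ell=2/\sqrt\alpha$.

For integer $n$, the event $|\la|=n$ has probability at least $\delta/\sqrt n$. Hence the tail bounds pass to $\PP_{n,\rho}$. By (R1), we can also couple $\la\sim M_{n,\rho}$ and $\nu\sim\PP_{n,\rho}$ so that one is a restriction of the other. Then $\|\la'-\nu'\|_2\le\big||\la|-n\big|$, so \eqref{eq:l2} holds for $\nu$ with $4n$ in place of $n$. The bound on the expectation follows as before.
\end{proof}

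\begin{proof}[Proof of Corollary~\ref{cor:high}]
The hypotheses imply $u\to\infty$ and $\alpha/u\to g$. By \eqref{eq:dictionary},
\[
\theta n^kp_k(\rho)=v_k(u/\alpha)^{k+1}\longrightarrow v_kg^{-k-1}.
\]
The inequality $|p_k(\rho)|\le1$, for one member of the sequence, shows that $v_k$ grows at most geometrically. So the $e_k^\star$ converge and satisfy a uniform geometric bound. Hence $\Phi\to\Phi_{g;\mathbf v}$.

By Lemma~\ref{lem:compact}, $c^\star$ converges to the staircase determined by the zeroes of $\Phi_{g;\mathbf v}$. The same argument applies with $\tau n$ in place of $n$, which verifies the hypothesis of Theorem~\ref{thm:CLT}(ii). Finally, \eqref{eq:l2} gives $\E(\la_i'/\alpha-c_i^\star)^2\le n/\alpha^2\to0$.
\end{proof}

\section{Optimality of the rate}\label{sec:lower}

Theorem~\ref{thm:main}(b) rests on two examples. The first one has $b_1=1$. Here $\la$ is a single column of Poisson length, and an independent copy $\nu$ satisfies
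\[
\|\omega_{\theta\la'}-\omega_{\theta\nu'}\|_\infty=2\min\big\{1,\ \theta\big||\la|-|\nu|\big|\big\}.
\]
Since $\big||\la|-|\nu|\big|\ge\delta\sqrt n$ with probability at least $\delta$, the triangle inequality gives, for every $f$,
\[
\E\|\wo_\la-f\|_\infty\ge\delta\min\big\{\sqrt{\alpha/n},\ 1/\sqrt\alpha\big\}.
\]
For any fixed $\delta_0>0$, this proves Theorem~\ref{thm:main}(b) in the range $\alpha\ge\delta_0\log^2n$. The remaining range is covered by the Jack--Plancherel measure.

\begin{proposition}\label{prop:lower}
There are $\delta_0,\delta>0$ with the following property. If $n\ge2$, $1\le\alpha\le\delta_0\log^2n$ and $\rho=(0,0)$, then for every continuous $f$,
\[
M_{n,\rho}\big(\|\omega_{\theta\la'}-f\|_\infty\ge\delta\sqrt\theta\log n\big)\ge\delta.
\]
\end{proposition}

After division by $\ell$, this is the required lower bound of order $\log n/\sqrt n$. The proof uses the second moment method, as in the study of log-correlated fields.

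\begin{proof}
By taking $\delta_0$ small, we may assume that $n$ is large and $\ell\ge\sqrt n/\log n$. By Proposition~\ref{prop:limit}, it suffices to prove the claim for $\la(T)$, uniformly for large $N$. We may assume that $T\ge1$ and $\|\omega_{Y_0}-\omega_{c^\star}\|_\infty\le1$. Put
\[
\eta:=\ell^{3/4},\qquad\mathcal R:=\{|\re z|\le\ell,\ \eta/2\le\im z\le2\eta\}.
\]

\smallskip
\emph{Step 1: Comparison with the semicircle law.} Here $e_k^\star=\ell^{2k}/k!$, so that $\Phi(z+1)+z\Phi(z)+\ell^2\Phi(z-1)=0$. Since $H_{c^\star}(z)=-\Phi(z+1)/\Phi(z)$, this means
\[
H_{c^\star}(z)=z-\ell^2/H_{c^\star}(z-1).
\]
Let $h_\pm(z)$ be the roots of $h^2-zh+\ell^2=0$, with $\pm\im h_\pm>0$. By \eqref{eq:HLip}, we have $(H_{c^\star}-h_+)(H_{c^\star}-h_-)=O(\ell^2/\eta)$ on $\mathcal R$. Also $\im H_{c^\star}>0$ and $\im h_-\le-\ell/2$ there. Hence $H_{c^\star}=h_++O(\ell/\eta)$.

Let $\sigma$ be the first time that $\|\omega_{Y_t}-\omega_{Y_0}\|_\infty$ exceeds the bound in Theorem~\ref{thm:rigid} with $K=1$. Then $\PP(\sigma\le T)\le1/n$. Before $\sigma$, \eqref{eq:HLip} shows that $H=H_{Y_t}$ satisfies
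\[
H=h_++O(\ell\log n/\eta)=h_++o(\eta)\qquad\text{on }\mathcal R.
\]
At $z=x+\ii y\in\mathcal R$, we have
\[
h_+(z)=\frac{x+\ii\sqrt{4\ell^2-x^2}}2+O(\eta),\qquad
h_+'(z)=\frac12-\frac{\ii x}{2\sqrt{4\ell^2-x^2}}+o(1).
\]
In particular, $\im H\ge\ell/2$ and $|H|\le2\ell$. So Proposition~\ref{prop:key}(b) applies on $\mathcal R$. The error in Proposition~\ref{prop:key}(c) is then $O(\ell/\eta)=o(\eta)$ for points of $\mathcal R$ and their conjugates.

\smallskip
\emph{Step 2: Covariance estimates before $\sigma$.} Suppose that $z,z'\in\mathcal R$ and $|z-z'|\ge\eta/2$. By Step 1, the quotient $q$ in \eqref{eq:q} satisfies $\re q\ge1/4$ and $|q|\le1$. Proposition~\ref{prop:key}(c) gives
\begin{equation}\label{eq:same}
|\Gamma_s(z,z')|\le Ce^{-s}.
\end{equation}
From now on, let $z=x+\ii\eta$ and $z'=x'+\ii\eta$, with $x,x'\in I:=[-\ell/2,\ell/2]$. The maximum principle in $z'$ extends \eqref{eq:same} to all such pairs.

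The modulus $|\zeta(z)-\zeta(\bar z')|$ is at least $(e^s-1)\ell$, by considering the imaginary part. It is also at least $|z-\bar z'|-4(e^s-1)\ell$. Moreover, $|K|\le C\ell$ and $-\im K\ge\ell/3$ on $\mathcal R$. Proposition~\ref{prop:key}(c) therefore gives
\begin{equation}\label{eq:opposite}
|\Gamma_s(z,\bar z')|\le\frac{C\ell}{|z-\bar z'|+(e^s-1)\ell},\qquad
V_s(z)\ge\frac{\delta\ell}{\eta+(e^s-1)\ell}.
\end{equation}
Define
\[
\Sigma(x,x'):=\int_0^{\sigma\wedge T}\sum_j\ka_j\im r_j(z)\im r_j(z').
\]
The integrand equals $\frac12\re[\Gamma_s(z,\bar z')-\Gamma_s(z,z')]$. Integrating \eqref{eq:same} and \eqref{eq:opposite}, we find
\begin{equation}\label{eq:Sigma}
\Sigma(x,x')\le C+C\log\frac\ell{|x-x'|},\qquad
\Sigma(x,x)\ge\delta\log n\quad\text{on }\{\sigma>T\}.
\end{equation}
We also get $\int_0^{\sigma\wedge T}V_s(z)\le C\log n$. Hence \eqref{eq:R} and \eqref{eq:same} give $|R_{\sigma\wedge T}(z)|\le C$.

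\smallskip
\emph{Step 3: The second moment method.} Let $\gamma=\pm\gamma_0/\sqrt\theta$, where $\gamma_0$ is a small absolute constant. Put $u_j(x):=\gamma\im\Log(1-\theta r_j(z))$ and
\[
\Psi_x:=\int_0^{\sigma\wedge T}\sum_j\frac{\ka_j}\theta\big(e^{u_j(x)}-1-u_j(x)\big),\qquad
Z_x:=\exp\big(\gamma\im\cM_{\sigma\wedge T}(z)-\Psi_x\big).
\]
Then $Z_x$ is the terminal value of an exponential martingale, so $\E Z_x=1$. Likewise, $Z_xZ_{x'}$ is a positive variable of mean one multiplied by $e^{\Psi_{x,x'}}$, where
\[
\Psi_{x,x'}:=\int_0^{\sigma\wedge T}\sum_j\frac{\ka_j}\theta\big(e^{u_j(x)}-1\big)\big(e^{u_j(x')}-1\big).
\]
In the Taylor expansions of these integrands, the cubic terms contribute $O(\log n/\eta)$, because $|r_j|\le1/\eta$. Thus
\[
\Psi_x=\tfrac12\gamma_0^2\,\Sigma(x,x)+O(1),\qquad\Psi_{x,x'}=\gamma_0^2\,\Sigma(x,x')+O(1).
\]
By \eqref{eq:Sigma}, we can fix $\gamma_0$ so that $\E Z_xZ_{x'}\le C(\ell/|x-x'|)^{1/2}$.

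Let $I'\subset I$ be any deterministic set of measure at least $\ell/2$. The average of $Z_x$ over $I'$ has mean one and bounded second moment. By the Paley--Zygmund inequality, with probability at least $\delta$ we have both $\sigma>T$ and $Z_x\ge1/2$ for some $x\in I'$. For this $x$, \eqref{eq:Sigma} and the bound on $R$ imply
\begin{equation}\label{eq:high}
\pm\im D_T(x+\ii\eta)\ge\delta\sqrt\theta\log n-C,
\end{equation}
where the sign is that of $\gamma$.

\smallskip
\emph{Step 4: Return to the profile.} Let $\mathcal N(y):=\#\{i:X_i(T)\le y\}-\#\{i:X_i(0)\le y\}$. Then
\begin{equation}\label{eq:count}
D_T(z)=\int_\R\frac{\mathcal N(y)}{z-y}\,dy,\qquad
\frac{\omega_{Y_T}(y)-\omega_{Y_0}(y)}2=\int_0^1\mathcal N(y+v)\,dv.
\end{equation}
The last integral is within $1$ of $\mathcal N(y)$, since the roots are separated by at least $1$.

We may assume that $f-\omega_{Y_0}$ is bounded. Let $\mathfrak m(x)$ be $-\pi/2$ times its Poisson extension at $x+\ii\eta$. This function is deterministic, and \eqref{eq:count} gives
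\[
|\im D_T(x+\ii\eta)-\mathfrak m(x)|\le\pi+\frac\pi2\|\omega_{Y_T}-f\|_\infty.
\]
For one choice of sign, the set $I'=\{x\in I:\pm\mathfrak m(x)\le0\}$ has measure at least $\ell/2$. Apply \eqref{eq:high} with this sign and this set. We get $\|\omega_{Y_T}-f\|_\infty\ge\delta\sqrt\theta\log n-C$ with probability at least $\delta$. Since $\sqrt\theta\log n\ge\delta_0^{-1/2}$, the constant $C$ is absorbed when $\delta_0$ is small.
\end{proof}

\section{Gaussian fluctuations}\label{sec:CLT}

\subsection{Continuity of the covariance}

\begin{lemma}\label{lem:cont}
Fix $s\ge0$, $A>0$ and $z,z'\in\C\setminus\R$. The function $\Gamma_s(z,z';\cdot)$, defined on staircases with finitely many columns, extends continuously to the compact set of all staircases of area at most $A$.
\end{lemma}

\begin{proof}
Let finite staircases $c$ of area at most $A$ converge to $c^\infty$. We must show that $\Gamma_s(z,z';c)$ converges. Each $\ka_j(c)$ converges, by the second formula in \eqref{eq:kappa}. If $c_j^\infty=c_{j+1}^\infty$, its limit is zero, and the $j$-th term of $\Gamma_s$ tends to zero.

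Otherwise, fix $0<u<c_j^\infty-c_{j+1}^\infty$, and let $\tilde c$ be $c$ with its $j$-th column lowered by $u$. Then
\[
r_j=u^{-1}\big(1-F_{\varphi_s(\tilde c)}/F_{\varphi_s(c)}\big),
\]
which converges by Lemmas~\ref{lem:compact} and~\ref{lem:flow}.

Finally, $|H(z)|\le|z|+A/|\im z|$ and $x_j\ge j-A$. Hence \eqref{eq:subord} and \eqref{eq:shift} give $|1/r_j(z)|\ge j-C$, with $C$ depending only on $s,A,z$. Since $\sum_j\ka_j\le A$, the tails of the series defining $\Gamma_s$ are uniformly small.
\end{proof}

\begin{remark}\label{rem:subseq}
The convergence hypothesis in Theorem~\ref{thm:CLT}(i) holds along a subsequence by \eqref{eq:elem} and the Arzelà--Ascoli theorem. For (ii), Lemma~\ref{lem:compact} gives a subsequence along which $c^\star(\alpha,\tau n,\rho)$ converges for all integers $\tau$. The flow is $1$-Lipschitz and maps the approximants in Proposition~\ref{prop:limit} for larger $\tau$ to those for smaller $\tau$. So the convergence extends to all $\tau\ge1$.
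\end{remark}

\subsection{Proof of Theorem~\ref{thm:CLT}}

Use Proposition~\ref{prop:limit} to choose $N=N(n)$ so large that $T\ge n$, the law of $\la(T)$ is within $1/n$ of $M_{n,\rho}$ in total variation, and $\|Y_0-c^\star\|_1\le\theta/n$. By dominated convergence, we may also require
\begin{equation}\label{eq:diag}
\int_0^Te^{-s}\min\big\{1,\ \|\varphi_{T-s}(\theta\Lambda')-c^\star(\alpha,ne^s,\rho)\|_\infty\big\}\,ds\le\frac1n,
\end{equation}
where $\Lambda=\Lambda^{(N)}$. It is enough to prove the theorem for $\la(T)$, centered at $Y_0$.

For $z\in\C\setminus\R$, write $w:=\ell z$ in case (i) and $w:=z$ in case (ii). Constants may now depend on the points $z$ and on the limiting parameters.

\smallskip
\emph{Step 1: Reduction to the convergence of $\Gamma_s$.} Proposition~\ref{prop:key}(a) gives
\begin{equation}\label{eq:dom}
|\Gamma_s(w,w')|\le Ce^{-s}|Y_t|/\ell^2.
\end{equation}
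The variable $|Y_t|/\ell^2$ has mean $1$ and variance at most $1/n$. Suppose that $\Gamma_s(w,w')$ converges to a deterministic function $\Gamma_s^\infty(z,z')$, in measure with respect to $e^{-s}ds\otimes\PP$. By uniform integrability,
\[
\int_0^T\Gamma_s(w,w')\longrightarrow\mathcal C(z,z'):=\int_0^\infty\Gamma_s^\infty(z,z')\,ds\qquad\text{in }L^1.
\]
The jumps of $\cM(w)/\sqrt\theta$ are at most $2\sqrt\theta/|\im w|$, which tends to zero in both cases. The predictable bilinear covariations of these martingales at time $T$ equal $\int_0^T\Gamma_s(w,w')+o(1)$ in probability.

Martingales with uniformly vanishing jumps, whose terminal predictable covariations converge in probability to constants, have jointly Gaussian terminal limits \cite[Ch.~VIII]{JS}. Using also \eqref{eq:R}, we conclude that $D_T(w)/\sqrt\theta$ converges to a Gaussian field with covariance $\mathcal C(z,z')$ and mean $-\frac12\sqrt{\theta_\infty}\,\mathcal C(z,z)$. In case (ii), $\theta_\infty=0$.

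\smallskip
\emph{Step 2: The case $\alpha/n\to0$.} Here $\ell\to\infty$. By Theorem~\ref{thm:rigid} and \eqref{eq:MK}, we have $H_{Y_t}(\ell z)/\ell\to H_\infty(z)$ in probability, uniformly in $t$. For $z\ne z'$, put $q:=(H_\infty(z)-H_\infty(z'))/(z-z')$.

Divide the inequality in Proposition~\ref{prop:key}(c) by $\ell$. Its right side then tends to zero in probability. By \eqref{eq:q}, for all $s$ with at most one exception,
\[
\Gamma_s(w,w')\longrightarrow\frac{q-1}{1+(e^s-1)q}\qquad\text{in probability}.
\]
By \eqref{eq:dom}, this limit is integrable in $s$, which excludes $q\in(-\infty,0]$. Substituting $v=e^{-s}$, we get
\[
\mathcal C(z,z')=\int_0^1\frac{q-1}{v+(1-v)q}\,dv=\Log q.
\]
The case $z=z'$ follows from Cauchy's formula in $z'$ and \eqref{eq:dom}.

Finally, \eqref{eq:count} gives
\[
S_n(z)=\theta^{-1/2}\int_0^1D_T(\ell z+v)\,dv+o(1).
\]
By \eqref{eq:QV} and \eqref{eq:dom}, $\E|D_T|\le C\sqrt\theta$ on the disc of radius $\ell|\im z|/2$ around $\ell z$. Cauchy's estimate then shows that $S_n(z)-D_T(\ell z)/\sqrt\theta\to0$ in probability. This proves (i).

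\smallskip
\emph{Step 3: The case $\alpha\asymp n$.} Let $c^{(s)}:=\lim c^\star(\alpha,ne^s,\rho)$. Apply Proposition~\ref{prop:l2} with $ne^s$ in place of $n$, and note that $\theta^2n\to0$. Together with \eqref{eq:diag}, it shows that $\theta\la(T-s)'$ converges to $c^{(s)}$ in measure. The areas are tight for each $s$. So Lemma~\ref{lem:cont} verifies the hypothesis of Step 1, with $\Gamma^\infty_s(z,z')=\Gamma_s(z,z';c^{(s)})$.

Put $\xi^{(n)}:=(Y_T-Y_0)/\sqrt\theta$. By Proposition~\ref{prop:l2}, $\E\|\xi^{(n)}\|_2^2\le\theta n\le C$. Expanding the logarithms in the definition of $D_T$ gives
\[
\frac{D_T(z)}{\sqrt\theta}=\sum_i\frac{\xi_i^{(n)}}{z-X_i(0)}+o(1)\qquad\text{in probability}.
\]
For large $I$, the terms with $i>I$ contribute at most $CI^{-1/2}\|\xi^{(n)}\|_2$.

Let $\xi$ be any subsequential limit of $\xi^{(n)}$ in finite-dimensional distributions, and let $x_i^\infty:=i-c_i^{(0)}$. Then $\xi$ is square summable, and $\sum_i\xi_i/(z-x_i^\infty)$ is the centered Gaussian field of Step 1. Each $\xi_i$ is a residue of this field, and hence a limit of scalar multiples of its values. So $\xi$ is centered Gaussian, and its covariance is determined by taking residues in
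\begin{equation}\label{eq:colcov}
\Cov\bigg(\sum_i\frac{\xi_i}{z-x_i^\infty},\ \sum_i\frac{\xi_i}{z'-x_i^\infty}\bigg)=\int_0^\infty\Gamma_s(z,z';c^{(s)})\,ds.
\end{equation}
The law of $\xi$ therefore does not depend on the subsequence. It follows that $(\la_i'-\alpha c_i^\star)/\sqrt n$ converges jointly to $\xi_i/\lim\ell$, which proves (ii).\qed

\begin{thebibliography}{DGGN25}

\bibitem[Bia98]{Bia98} P.~Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998).

\bibitem[Bia01]{Bia01} P.~Biane, \emph{Approximate factorization and concentration for characters of symmetric groups}, Int. Math. Res. Not. (2001), no.~4, 179--192.

\bibitem[BKS16]{BKS} P.~Brändén, I.~Krasikov and B.~Shapiro, \emph{Elements of Pólya--Schur theory in the finite difference setting}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[BMP22]{BMP} P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. \textbf{390} (2022), 1017--1079.

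\bibitem[BS07]{BS} L.~V.~Bogachev and Z.~Su, \emph{Gaussian fluctuations of Young diagrams under the Plancherel measure}, Proc. R. Soc. A \textbf{463} (2007).

\bibitem[CD25a]{CD1} C.~Cuenca and M.~Dołęga, \emph{Discrete $N$-particle systems at high temperature through Jack generating functions}, arXiv:2502.13098.

\bibitem[CD25b]{CD2} C.~Cuenca and M.~Dołęga, \emph{Crystallization of discrete $N$-particle systems at high temperature}, arXiv:2510.23496.

\bibitem[CDM23]{CDM} C.~Cuenca, M.~Dołęga and A.~Moll, \emph{Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures}, arXiv:2304.04089.

\bibitem[CFLW21]{CFLW} T.~Claeys, B.~Fahs, G.~Lambert and C.~Webb, \emph{How much can the eigenvalues of a random Hermitian matrix fluctuate?}, Duke Math. J. \textbf{170} (2021).

\bibitem[DF16]{DF} M.~Dołęga and V.~Féray, \emph{Gaussian fluctuations of Young diagrams and structure constants of Jack characters}, Duke Math. J. \textbf{165} (2016), 1193--1282.

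\bibitem[DGGN25]{DGGN} E.~Dimitrov, X.~Gao, A.~Gu and R.~Niedernhofer, \emph{Asymptotics of Jack measures with homogeneous specializations}, arXiv:2509.09814.

\bibitem[DŚ19]{DS} M.~Dołęga and P.~Śniady, \emph{Gaussian fluctuations of Jack-deformed random Young diagrams}, Probab. Theory Related Fields \textbf{174} (2019), 133--176.

\bibitem[GH19]{GH} A.~Guionnet and J.~Huang, \emph{Rigidity and edge universality of discrete $\beta$-ensembles}, Comm. Pure Appl. Math. \textbf{72} (2019), 1875--1982.

\bibitem[GM20]{GM} V.~Gorin and A.~W.~Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020), no.~3, 883--913.

\bibitem[Gor26]{Gor} V.~Gorin, \emph{A law of large numbers for Macdonald coherent measures}, arXiv:2609.14217.

\bibitem[HL19]{HL} J.~Huang and B.~Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields \textbf{175} (2019).

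\bibitem[Hua21]{Hua} J.~Huang, \emph{Law of large numbers and central limit theorems through Jack generating functions}, Adv. Math. \textbf{380} (2021), 107545.

\bibitem[IO02]{IO} V.~Ivanov and G.~Olshanski, \emph{Kerov's central limit theorem for the Plancherel measure on Young diagrams}, in Symmetric functions 2001, Kluwer, 2002, 93--151.

\bibitem[JS03]{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit theorems for stochastic processes}, second ed., Springer, 2003.

\bibitem[Ker00]{Ker} S.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem[KOO98]{KOO} S.~Kerov, A.~Okounkov and G.~Olshanski, \emph{The boundary of the Young graph with Jack edge multiplicities}, Int. Math. Res. Not. (1998), no.~4, 173--199.

\bibitem[Mac95]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

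\bibitem[Mol23]{Mol} A.~Moll, \emph{Gaussian asymptotics of Jack measures on partitions from weighted enumeration of ribbon paths}, Int. Math. Res. Not. (2023), no.~3, 1801--1881.

\bibitem[OO97]{OO} A.~Okounkov and G.~Olshanski, \emph{Shifted Schur functions}, Algebra i Analiz \textbf{9} (1997).

\bibitem[OW16]{OW} R.~O'Donnell and J.~Wright, \emph{Efficient quantum tomography II}, arXiv:1612.00034.

\bibitem[vdG95]{vdG} S.~van de Geer, \emph{Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes}, Ann. Statist. \textbf{23} (1995).

\bibitem[Xu26]{Xu} J.~Xu, \emph{Airy limit for the Jack process and topological expansion}, arXiv:2609.03532.

\end{thebibliography}

\end{document}
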